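# The capacity–feedback tradeoff of the multi-antenna broadcast channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** A transmitter with $M$ antennas serves $K$ single-antenna users over i.i.d. Rayleigh fading with power $P$. User $k$ may spend an average of $b_k$ bits per channel state on feedback. We determine the whole capacity region to within $O(\log\log P)$ bits, for all $M$, $K$ and $b_1,\dots,b_K$. The converse allows arbitrary channel codes and arbitrary variable-length, interactive or noncausal quantizers. In particular, an integer multiplexing gain $j$ costs $j(j-1)\log P$ feedback bits in total, to first order. The order of the error term is optimal: any fixed positive feedback rate from two users raises the sum capacity by $\Theta(\log\log P)$.

## 1. Background

The basic question of limited-feedback theory is how many bits about the channel a transmitter needs. For one user, Koyuncu and Jafarkhani [1] showed that conventional quantizers give the wrong answer. No fixed-length quantizer attains the full-information outage probability, but a variable-length one does so with $\Theta(1/P)$ bits. A lower bound on feedback is therefore conclusive only if it covers all quantizers.

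With several users, feedback determines the multiplexing gain, that is, the coefficient of $\log P$ in the capacity. The best previous results are the following.

- **Achievability.** Jindal [2] showed that zero-forcing to $M$ users attains gain $M$ with $(M-1)\log P$ bits per user. Feedback budgets have been optimized for particular schemes [3, 4]. In [4] this includes time sharing over the number of users served.
- **The two ends of the tradeoff.** Caire, Jindal and Shamai [5] showed that full gain requires an accuracy that improves polynomially with $P$. Davoodi and Jafar [7] proved the conjecture of Lapidoth, Shamai and Wigger [6] that the gain collapses to 1 under finite precision.
- **Intermediate precision.** The same paper [7] bounds the sum gain by $1+\alpha_2+\dots+\alpha_K$. Here $\alpha_k$ measures the precision per channel coefficient of user $k$, through a bound on conditional densities. This gives the sharp tradeoff for two users with uniform quantizers. Extensions appear in [8, 9].
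- **Other measures of feedback.** The papers [10, 11, 12] count the fraction of time during which a channel is known, or the error exponent of a Gaussian estimate.

These converses prescribe the form of the transmitter's uncertainty. A bit budget does not. The bits may describe some antennas, some times, low-order digits, or relations between different channel states. To my knowledge, the optimal tradeoff in bits was unknown even for the sum gain of three users.

## 2. Model and new results

Logarithms are binary. Unless stated otherwise, $C$ and the constants in $O(\cdot)$ depend only on $M$ and $K$.

At times $t=1,\dots,n$, user $k$ receives
$$Y_k(t)=h_k(t)^TX(t)+Z_k(t),$$
where all $h_k(t)\sim\mathcal{CN}(0,I_M)$ and $Z_k(t)\sim\mathcal{CN}(0,1)$ are independent. As in [11], there is one channel use per fading state. Write $h_k=(h_k(t))_{t\le n}$.

The messages $m_k$ are independent and uniform on sets of size $N_k\ge2^{nR_k}$. The feedback is any random variable $W$ such that $(W,h_1,\dots,h_K)$ is independent of the messages and the noise. It includes any common or encoder randomness. The encoder sends $X=x(m_1,\dots,m_K,W)$, with $\mathbb E\|X\|^2\le nP$. Decoder $k$ knows $Y_k$, $W$ and all the channels. The only constraint on the feedback is
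$$I(W;h_k)\le nb_k\qquad(1\le k\le K).\tag{1}$$
Let $\mathcal C(P,b)$ be the closure of the set of rate vectors achievable with error probability tending to zero as $n\to\infty$. Let $C_\Sigma(P,b)$ be its largest sum rate.

Condition (1) holds for every protocol in which each user observes its own channel sequence and user $k$ sends at most $nb_k$ self-delimiting bits on average. The protocol may be interactive and noncausal. Indeed, given the common randomness and the other channels, which are independent of $h_k$, the bits of user $k$ determine $W$. The non-prefix codes of [1] become self-delimiting at an extra cost of $O(\log(2+b_k))$ bits per state, which the error term below absorbs.

A *schedule* is a probability distribution $p$ on the sets $A\subseteq\{1,\dots,K\}$ with $|A|\le M$. Put
$$d_k(p)=\sum_{A\ni k}p_A,\qquad c_k(p)=\sum_{A\ni k}(|A|-1)p_A .$$
Call $p$ *affordable* if $c_k(p)\log P\le b_k$ for all $k$.

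**Theorem 1 (capacity region).** Let $P\ge4$ and $b\in[0,\infty)^K$.

(a) For every affordable $p$, the vector with entries $(d_k(p)\log P-C)^+$ lies in $\mathcal C(P,b)$.

(b) For every $R\in\mathcal C(P,b)$ there is an affordable $p$ such that
$$R_k\le d_k(p)\log P+C\log\log P\qquad(1\le k\le K).$$

Part (a) is time sharing of Jindal's scheme. Part (b) is the main result.

**Corollary.** Let $\delta$ be the piecewise linear function through the points $(j(j-1),j)$ for $1\le j\le\min(M,K)$, constant after the last point. Then
$$\sup_{b_1+\dots+b_K\le B}C_\Sigma(P,b)=\delta\!\left(\frac B{\log P}\right)\log P+O(\log\log P),$$
and equal budgets attain this value up to the error term.

*Proof.* Since $\delta$ is concave, $\sum_kd_k(p)=\mathbb E|A|\le\delta\big(\mathbb E[|A|(|A|-1)]\big)=\delta\big(\sum_kc_k(p)\big)$. Mixtures of uniformly random sets of two consecutive positive sizes give equality. ∎

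The same bound holds for a central quantizer that sees all channels and has $H(W)\le nB$, because $\sum_kI(W;h_k)\le H(W)$.

For example, take $M=K=4$ and $\log P$ bits per user. Zero-forcing to all four users gives gain $4/3$ [2]. The budget allows one coefficient per user to have precision $\alpha_k=1$, and with that value the bound of [7] is the trivial one, $4$. The true gain is $5/2$.

**Theorem 2 (the error term is necessary).** Let $M,K\ge2$, and fix $b$ with $b_1,b_2>0$. As $P\to\infty$,
$$C_\Sigma(P,b)=\log P+\Theta(\log\log P),$$
with constants that may depend on $b$. In contrast, $C_\Sigma(P,0)=\log P+O(1)$.

Thus an arbitrarily low feedback rate gives an unbounded gain in capacity, and Theorem 1(b) is false with error $o(\log\log P)$.

Section 6 treats the slow-fading outage model of [1]. It shows that the cost of full multiplexing is the same there.

## 3. The converse for a fixed code

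Let $\gamma$ be the law of $h_k$ on $(\mathbb C^M)^n$. For $a,v\in[0,1]^K$ with $\sum_k(a_k+v_k)=1$, define
$$\Phi=\Phi(a,v)=\max_{|A|\le M}\ \sum_{k\in A}\big(a_k-(|A|-1)v_k\big).$$
Writing $a_*=\max_ka_k$, we have $a_*\le\Phi\le1$.

**Proposition 3.** Let $P\ge4$. Let $\Omega$ contain at least half of the $\prod_kN_k$ message tuples, with codewords satisfying $\|x(m)\|^2\le nP$. For each $k$, let $\nu_k$ be a probability density with respect to $\gamma$, supported on $\{\|h\|^2\le2Mn\}$, with $\nu_k\le2^{\beta_k}$.

Suppose that for every $k$ there is a decoder $\hat m_k(h_k,Y_k)$ that, for every $m\in\Omega$, is correct with probability at least $1/2$ when $h_k\sim\nu_k\,d\gamma$. Then
$$\sum_ka_k\log N_k\le\Phi\,n\log P+\sum_kv_k\beta_k+O(n\log\log P).$$

The idea is to attach to each user a resolution at which it reads the codeword. An $L^2$ estimate shows that the codeword's entropy at that resolution exceeds the size of one stream by at most the user's feedback. This step is modelled on Falconer's Fourier bound for exceptional projections [13]. An entropy inequality then combines the $K$ resolutions.

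Throughout the proof, $\Delta=n\log\log P$, and $F\lesssim G$ means $F\le2^{O(\Delta)}G$. In particular $C^n\lesssim1$.

### Step 1. Localization

A *profile* is a vector $r\in\mathbb Z_{\ge0}^n$, and $|r|=\sum_tr_t$. An *$r$-box* is a product over $t$ of half-open dyadic cubes of side $2^{r_t}$ in $\mathbb C^M=\mathbb R^{2M}$. For a box $Q$, let $\Omega(Q)=\{m\in\Omega:x(m)\in Q\}$.

Given a codeword $x=(x_t)$, let $\ell_t\ge0$ be the least integer with $|x_t|<2^{\ell_t}$. Then $4^{\ell_t}\le1+4|x_t|^2$, so by concavity
$$2|\ell|\le n\log(5P).\tag{2}$$
At most $(e(1+\log 5P))^n\lesssim1$ profiles satisfy (2). Given $\ell$, the codeword lies in one of $4^{Mn}$ $\ell$-boxes. Hence some $\ell$-box $Q_0$ satisfying (2) has $|\Omega(Q_0)|\gtrsim\prod_kN_k$.

Among all boxes $Q\subseteq Q_0$, choose one maximizing $4^{-|L|}|\Omega(Q)|$, where $L$ is the profile of $Q$. Then
$$|\Omega(Q)|\gtrsim4^{|L|-|\ell|}\prod_kN_k,\tag{3}$$
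$$|\Omega(Q')|\le4^{|r|-|L|}\,|\Omega(Q)|\quad\text{for every $r$-box }Q'\subseteq Q.\tag{4}$$
Let $x^\circ$ be the lower corner of $Q$.

### Step 2. Decoders as test functions

We work in $L^2(d\gamma(h)\,dy)$, with $y\in\mathbb C^n$. Put $C_0=8M^2+8$ and define
$$E=\Big\{(h,y):\ \sum_t4^{-L_t}|y_t-h_t^Tx^\circ_t|^2\le C_0n\Big\},$$
$$F_{k,\mu}(h,y)=\nu_k(h)\,\mathbf 1_E(h,y)\,\mathbf 1\{\hat m_k(h,y)=\mu\}.$$

If $x\in Q$, $\|h\|^2\le2Mn$ and the noise has energy at most $4n$, then $(h,Y)\in E$. The noise condition holds with probability at least $3/4$. With $\varphi(y)=\pi^{-1}e^{-|y|^2}$, it follows that
$$\Big\langle F_{k,m_k},\ \prod_t\varphi\big(y_t-h_t^Tx_t(m)\big)\Big\rangle\ge\frac14\qquad(m\in\Omega(Q)).\tag{5}$$

For fixed $h$, the section of $E$ is an ellipsoid of volume $4^{|L|}(\pi C_0n)^n/n!\lesssim4^{|L|}$. The decoding regions are disjoint, and $\int\nu_k^2\,d\gamma\le2^{\beta_k}$. Therefore
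$$\sum_\mu F_{k,\mu}\le\nu_k,\qquad\sum_\mu\|F_{k,\mu}\|_2^2\lesssim2^{\beta_k}4^{|L|}.\tag{6}$$

### Step 3. A resolution for each user

Use the Fourier transform $\hat f(\xi)=\int_{\mathbb C}f(y)e^{-i\operatorname{Re}(\bar\xi y)}dy$, so that $\hat\varphi(\xi)=e^{-|\xi|^2/4}$. Fix a smooth real radial function $\chi$ that equals 1 for $|\xi|\le1$ and 0 for $|\xi|\ge2$. Put $\chi_0=1$, and $\chi_j(\xi)=\chi(2^j\xi)$ for $j\ge1$. Define real functions $\psi_{t,j}$ by
$$\hat\psi_{t,j}=\hat\varphi\,(\chi_j-\chi_{j+1})\quad(0\le j<L_t),\qquad\hat\psi_{t,L_t}=\hat\varphi\,\chi_{L_t}.$$

Then $\sum_j\psi_{t,j}=\varphi$. For $j<L_t$, the function $\hat\psi_{t,j}$ vanishes on $|\xi|\le2^{-j-1}$. The rescaled functions $\hat\psi_{t,j}(2^{-j}\xi)$ form a bounded set in the Schwartz class, so
$$|\psi_{t,j}(y)|\le C4^{-j}(1+2^{-j}|y|)^{-3},\qquad\|\psi_{t,j}\|_2^2\le C4^{-j}.\tag{7}$$

For a profile $s\le L$, set
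$$\Psi_{s,x}(h,y)=\prod_t\psi_{t,s_t}(y_t-h_t^Tx_t).$$
The product in (5) equals $\sum_{s\le L}\Psi_{s,x(m)}$. By (2), this sum has $J=\prod_t(L_t+1)\lesssim1$ terms. For each $m$ and $k$, some term contributes at least $1/(4J)$ to (5).

By pigeonholing, there are profiles $s^1,\dots,s^K\le L$ and a set $\Omega^*\subseteq\Omega(Q)$ such that $|\Omega^*|\ge J^{-K}|\Omega(Q)|$ and
$$\langle F_{k,m_k},\Psi_{s^k,x(m)}\rangle\ge\frac1{4J}\qquad(m\in\Omega^*,\ 1\le k\le K).\tag{8}$$

### Step 4. Two counting bounds

Fix $k$ and write $s=s^k$.

**Lemma 4.** The codewords of $\Omega^*$ occupy $\lesssim2^{\beta_k}4^{|L|-|s|}$ different $s$-boxes.

*Proof.* For $x,x'\in Q$, the inner product $\langle\Psi_{s,x},\Psi_{s,x'}\rangle$ factors over $t$. By Plancherel's theorem and the characteristic function of the Gaussian vector $h_t$, the factor at $t$ is
$$\frac1{4\pi^2}\int|\hat\psi_{t,s_t}(\xi)|^2e^{-|\xi|^2|x_t-x'_t|^2/4}\,d\xi\ \le\ C4^{-s_t}\exp\Big(-\frac{|x_t-x_t'|^2}{16\cdot4^{s_t}}\Big).$$
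For $s_t<L_t$, the inequality follows from (7) and the vanishing of $\hat\psi_{t,s_t}$ near 0. For $s_t=L_t$, it follows from (7) and $|x_t-x_t'|^2\le2M4^{L_t}$.

Take points $x^{(i)}\in Q$ in distinct $s$-boxes. Summing the Gaussian factors over the dyadic grid shows that the Gram matrix of the $\Psi_{s,x^{(i)}}$ has absolute row sums at most $C^n4^{-|s|}$. This bounds its operator norm. So for every $F$,
$$\sum_i|\langle F,\Psi_{s,x^{(i)}}\rangle|^2\lesssim4^{-|s|}\|F\|_2^2 .$$

Apply this with $F=F_{k,\mu}$, choosing one codeword from each $s$-box occupied by $\{m\in\Omega^*:m_k=\mu\}$. By (8), each term on the left is at least $(4J)^{-2}$. Sum over $\mu$ and use (6). ∎

**Lemma 5.** If $s\le r\le L$, then $m_k$ takes $\lesssim4^{|r|-|s|}$ values on the tuples of $\Omega^*$ whose codewords lie in a given $r$-box $Q'$.

*Proof.* As $x$ ranges over $Q'$, the number $h_t^Tx_t$ stays in a disc of radius $\sqrt{2M}\,2^{r_t}|h_t|$. By (7),
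$$\int\sup_{x\in Q'}|\Psi_{s,x}(h,y)|\,dy\le\prod_tC(1+|h_t|^2)4^{r_t-s_t}.$$
When $\|h\|^2\le2Mn$, the right side is $\lesssim4^{|r|-|s|}$ by the AM–GM inequality.

Choose one tuple for each value of $m_k$ that occurs, and sum (8) over these tuples. Since $\sum_\mu F_{k,\mu}\le\nu_k$, the number of values is at most
$$4J\iint\nu_k(h)\sup_{x\in Q'}|\Psi_{s,x}(h,y)|\,dy\,d\gamma(h)\lesssim4^{|r|-|s|}.\qquad∎$$

### Step 5. Entropy inequalities

From now on, $m$ is uniform on $\Omega^*$. A *position* is a pair $e=(t,j)$ with $0\le j<L_t$, so there are $|L|$ positions. Let $X_e\in\{0,1\}^{2M}$ list the binary digits of weight $2^j$ in the real coordinates of $x_t(m)-x_t^\circ$.

Call a set $D$ of positions *upper* if $D=\{(t,j):r_t\le j<L_t\}$ for some profile $r\le L$. Then $|D|=|L|-|r|$, and $X_D=(X_e)_{e\in D}$ specifies exactly the $r$-box containing $x(m)$. Unions and intersections of upper sets are upper.

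Let $D_k$ be the upper set of the profile $s^k$, and define
$$f(D)=H(X_D)-2|D|.$$
For every upper set $D$, every user $k$ and every set $U$ of users,
$$f(D)\ge-O(\Delta),\tag{9}$$
$$f(D_k)\le\beta_k+O(\Delta),\tag{10}$$
$$H(m_k\mid X_D)\le2|D_k\setminus D|+O(\Delta),\tag{11}$$
$$H(m_U)\ge\sum_{k\in U}\log N_k-2(|\ell|-|L|)-O(\Delta).\tag{12}$$

To see (9), note that by (4) each value of $X_D$ has probability at most $J^K4^{-|D|}$. Inequality (10) is Lemma 4. Inequality (11) is Lemma 5 applied to the profile of $D\cap D_k$. Finally, (12) follows from (3) and $H(m_U)\ge\log|\Omega^*|-\sum_{k\notin U}\log N_k$.

### Step 6. Combining the users

For each position $e$, put
$$A_e=\{k:e\in D_k\},\qquad\omega_e=\sum_{k\in A_e}v_k.$$
For $0<\tau\le1$, put
$$T_\tau=\{e:\omega_e\ge\tau\},\qquad U_\tau=\{k:a_k\ge\tau\}.$$
The set $A_{(t,j)}$ increases with $j$, so $T_\tau$ is upper.

We first use the chain-rule argument familiar from Shearer's inequality. Order the positions by nonincreasing $\omega_e$, and let $\sigma_e=H(X_e\mid\text{all earlier }X_{e'})-2$. Each $T_\tau$ is an initial segment, so $f(T_\tau)=\sum_{e\in T_\tau}\sigma_e$. Conditioning reduces entropy, so $f(D_k)\ge\sum_{e\in D_k}\sigma_e$. Therefore
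$$\int_0^1f(T_\tau)\,d\tau=\sum_e\omega_e\sigma_e\le\sum_kv_kf(D_k).$$
Using (9) for $\tau>a_*$, and then (10), we obtain
$$\int_0^{a_*}f(T_\tau)\,d\tau\le\sum_kv_k\beta_k+O(\Delta).\tag{13}$$

Next fix $\tau$, and consider the upper set $D=T_\tau\cup\{e:|A_e\cap U_\tau|>M\}$. Since $H(X_e)\le2M$, inequality (11) gives
$$
\begin{aligned}
H(m_{U_\tau})&\le H(X_{T_\tau})+2M|D\setminus T_\tau|+2\sum_{k\in U_\tau}|D_k\setminus D|+O(\Delta)\\
&=f(T_\tau)+2\sum_eg_\tau(e)+O(\Delta),
\end{aligned}\tag{14}
$$
where
$$g_\tau(e)=\begin{cases}1,&\tau\le\omega_e,\\ \min(M,|A_e\cap U_\tau|),&\tau>\omega_e.\end{cases}$$

We claim that for every position $e$,
$$\int_0^{a_*}g_\tau(e)\,d\tau\le\Phi.\tag{15}$$
If no $k\in A_e$ has $a_k>\omega_e$, the integral is at most $a_*\le\Phi$. Otherwise, let $A$ consist of these users, keeping only the $M$ with the largest $a_k$ if there are more than $M$. The integral then equals
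$$\omega_e+\sum_{k\in A}(a_k-\omega_e)=\sum_{k\in A}a_k-(|A|-1)\omega_e .$$
Since $|A|\ge1$ and $\omega_e\ge\sum_{k\in A}v_k$, this is at most $\Phi$.

Combine (12) and (14), integrate over $0<\tau\le a_*$, and apply (13) and (15):
$$\sum_ka_k\log N_k\le2a_*(|\ell|-|L|)+2\Phi|L|+\sum_kv_k\beta_k+O(\Delta).$$
The first two terms total at most $2\Phi|\ell|$, which is at most $\Phi\,n\log(5P)$ by (2). This proves Proposition 3. ∎

## 4. Proof of Theorem 1

### Achievability

We use the following consequence of [2, Lemmas 1–3]. Let $j\ge2$ antennas serve $j$ users. Each user quantizes its channel direction with an independent random codebook of $q$ bits. The transmitter zero-forces the quantized directions, with equal powers. Then each user's signal power is $P/j$ times a unit exponential variable, and its mean interference power is at most $jP2^{-q/(j-1)}$.

For $q=\lfloor(j-1)\log P\rfloor$, the mean interference is at most $2j$. By Jensen's inequality, Gaussian codes then give each of the $j$ users rate $\log P-O(1)$. For $j=1$, this rate needs no feedback.

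Serve the set $A$ in this way, using only $|A|$ antennas, for a fraction $p_A$ of the time. This proves (a).

### Converse

Consider a sequence of schemes achieving $R$. Given $(W,h_k)$, the other channels are independent of $(m,Y_k)$. We may therefore take decoder $k$ to be the MAP decoder based on $(W,h_k,Y_k)$.

Fix $a,v$ as in Section 3, and put $\eta=1/\log P$. In this proof, $P$ is fixed and $o(1)$ refers to $n\to\infty$. Let $\kappa_k(w)$ be the relative entropy, with respect to $\gamma$, of the law of $h_k$ given $W=w$. By (1), $\mathbb E\,\kappa_k(W)\le nb_k$.

**Choosing a feedback value.** For large $n$ there is a value $w$ such that:

1. $\sum_kv_k\kappa_k(w)\le(1+\eta)(n\,v\cdot b+1)$;
2. $\mathbb E[\|X\|^2\mid W=w]\le8nP/\eta$;
3. given $W=w$, the error probabilities and the probabilities of the events $\|h_k\|^2>2Mn$ are all $o(1)$.

Indeed, by Markov's inequality, property 1 holds with probability at least $\eta/2$, and property 2 fails with probability at most $\eta/8$. The quantities in property 3 tend to zero in mean.

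**Bounding the densities.** Let $\rho_k$ be the density of $h_k$ given $W=w$, with respect to $\gamma$. Since $-u\log u\le1$, we have $\int\rho_k(\log\rho_k)^+d\gamma\le\kappa_k(w)+1$. So the event
$$\log\rho_k(h_k)\le(1+\eta)(\kappa_k(w)+1),\qquad\|h_k\|^2\le2Mn$$
has conditional probability at least $\eta/2-o(1)\ge\eta/4$. Let $\nu_k$ be $\rho_k$ conditioned on this event. Then $\nu_k\le2^{\beta_k}$, where
$$\beta_k=(1+\eta)(\kappa_k(w)+1)+\log(4/\eta).$$
Under $\nu_k$, the average error probability of user $k$ for the code $x(\cdot,w)$ is still $o(1)$.

**Applying the proposition.** Discard the tuples with energy above $32nP/\eta$, and those for which some user's error probability under $\nu_k$ exceeds $1/2$. This removes a fraction at most $1/4+o(1)$. Apply Proposition 3 with power $32P\log P$, divide by $n$, and let $n\to\infty$:
$$a\cdot R\le\Phi(a,v)\log P+(1+\eta)^2\,v\cdot b+\Gamma,\qquad\Gamma=C\log\log P.\tag{16}$$

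**Finding the schedule.** We have $\Phi(a,v)=\max_p\,[a\cdot d(p)-v\cdot c(p)]$, and (16) holds for all $(a,v)$ in the simplex. By the minimax theorem, a single schedule $p$ satisfies
$$R_k\le d_k(p)\log P+\Gamma,\qquad c_k(p)\log P\le(1+\eta)^2b_k+\Gamma$$
for all $k$.

For $A\ne\emptyset$, put $p'_A=(p_A-\eta\Gamma)^+/(1+\eta)^2$, and give the remaining mass to $\emptyset$. For each $k$, either $c_k(p')=0$ or $c_k(p')\le(c_k(p)-\eta\Gamma)/(1+\eta)^2$. Hence $p'$ is affordable. Also $d_k(p')\ge d_k(p)-2^K\eta\Gamma-2\eta$, so
$$R_k\le d_k(p')\log P+(2^K+1)\Gamma+2.$$
The affordable schedules form a compact set, so the conclusion passes to the closure $\mathcal C(P,b)$. ∎

## 5. Proof of Theorem 2

If $b=0$, each $h_k$ is independent of $W$, so $(m,W,h_k,Y_k)$ has the same law for every $k$. User 1 can then decode all the messages, and $C_\Sigma(P,0)=\log P+O(1)$. For fixed $b$, the upper bound follows from the Corollary, since $\delta(x)\le1+x/2$.

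For the lower bound we combine two known ideas. One is the digit construction of Besicovitch sets (see Keich [14]). The other is a common message spread over slots in which the users exchange roles [15].

We use users 1 and 2 and antennas 1 and 2. After dividing by its first channel coefficient $h_{k1}$, user $k$ observes
$$X_1+\zeta X_2+Z',\qquad\zeta=h_{k2}/h_{k1}.$$
Put $\theta=\operatorname{Im}\zeta$. The user has

- *type I* if $|h_{k1}|\ge1$, $|\operatorname{Re}\zeta|\le1$ and $\tfrac12\le\theta\le1$;
- *type II* if $|h_{k1}|\ge1$ and $\theta\le-1$.

In both cases $Z'$ has variance at most 1.

In a fraction $\min(1,b_1/2,b_2/2)$ of the slots, each user spends two bits to report I, II or neither. Call a slot *active* if the reports are (I, II) or (II, I). Each of these patterns occupies a fraction $q>0$ of all slots, independent of $P$.

Let $N=\lfloor\frac12\log(P/18)\rfloor$. Take independent fair bits $\epsilon_1,\dots,\epsilon_N$ and an independent $U$ uniform on $\{1,\dots,2^N\}$. Define
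$$V=\Big(U-i\sum_{j=1}^N\frac jN\epsilon_j2^j,\ \ \sum_{j=1}^N\epsilon_j2^j\Big).$$
Then $|V|^2\le9\cdot4^N\le P/2$. A user receives $V$ as
$$G=U+\operatorname{Re}\zeta\sum_j\epsilon_j2^j+i\sum_j\Big(\theta-\frac jN\Big)\epsilon_j2^j .$$

**A type II user resolves $V$.** The numbers $|\theta-j/N|2^j$ are at least 2, and each is at least twice the previous one. So the $4^N$ values of $G$ are at mutual distance at least 1. Hence $\sum_ge^{-|y-g|^2}\le C$ for all $y$, where $g$ runs over these values.

Bounding conditional entropy by the cross-entropy against weights proportional to $e^{-|y-g|^2}$ gives $H(G\mid G+Z')=O(1)$. Thus
$$I(V;G+Z')\ge\log P-O(1).\tag{17}$$

**At a type I user, $V$ leaves room.** Let $j_0=\lceil\theta N\rceil$, so that $N/2\le j_0\le N$. Then
$$\sum_{j\le j_0}\Big|\theta-\frac jN\Big|2^j\le\sum_{u\ge0}\frac{u+1}N2^{j_0-u}=\frac{4\cdot2^{j_0}}N,$$
and the right side is at least 1. Given the $N-j_0$ bits $\epsilon_j$ with $j>j_0$, the variable $\operatorname{Im}(G+Z')$ therefore has standard deviation $O(2^{j_0}/N)$. Its unconditional differential entropy is at most
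$$(N-j_0)+\log(2^{j_0}/N)+O(1)=N-\log N+O(1).$$
The real part has differential entropy at most $N+O(1)$.

Let $S\sim\mathcal{CN}(0,P/2)$ be independent of the other variables. The differential entropy of $S+G+Z'$ is at least $\log(\pi eP/2)$, so
$$I(S;S+G+Z')\ge\log N-O(1).\tag{18}$$

**The code.** In every slot, send a common codeword with symbols distributed as $S$ on antenna 1. In active slots, add a private codeword with symbols distributed as $V$, intended for the type II user.

Each user first decodes the common codeword, treating the private symbols as part of a memoryless channel. The inactive slots and (18) show that both users can do so at rate
$$(1-2q)\log P+q\log N-O(1).$$
Each user then subtracts the common codeword. By (17), it decodes its private codeword at rate $q\log P-O(1)$. Assigning the common message to user 1 gives sum rate
$$\log P+q\log\log P-O(1).\qquad∎$$

## 6. Slow fading and outage

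We now return to the setting of [1], with $2\le K\le M$ users. The vectors $h_k\in\mathbb C^M$ stay constant throughout transmission. Each feedback value $w$ selects a sequence of codes with $n\to\infty$, rate $R$ per user, and $\|x\|^2\le nP$.

Let $S_k(w)$ be the set of channel vectors for which the MAP error probability of user $k$ tends to zero. An *outage* occurs if $h_k\notin S_k(W)$ for some $k$.

**Theorem 6.** Let $R=\log P-g(P)$, where $g(P)\to\infty$ and $g(P)=o(\log P)$. If the outage probability is at most $\varepsilon$, then for every $k$,
$$I(W;h_k)\ge(1-\varepsilon)(K-1)\log P-o(\log P).$$
Conversely, $(K-1)\log P$ fixed-length bits per user make the outage probability tend to zero.

So for vanishing outage at full multiplexing gain, variable-length quantization saves nothing to first order.

*Proof.* In the scheme of Section 4 with $j=K$, the signal power is $P/K$ times an exponential variable and the mean interference is bounded. Since $g(P)\to\infty$, the outage probability tends to zero.

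For the lower bound we use several copies of one receiver, as in compound-channel converses [16]. Put $\Lambda=\log P$, and intersect every $S_j(w)$ with the ball $|h|^2\le\Lambda$. This adds $o(1)$ to the outage probability.

Fix $w$ for which all these sets are nonempty, and let $S=S_k(w)$. We claim that $S$ has Gaussian measure at most $P^{-(K-1)+o(1)}$, uniformly in $w$. We may assume that $S$ spans $\mathbb C^M$, since otherwise it is null.

Choose an $M\times M$ matrix $G$ with rows in $S$ whose absolute determinant is at least half the supremum over such matrices. By Cramer's rule, every point of $S$ is a combination of these rows with coefficients of modulus at most 2. So $S$ has Gaussian measure at most $4^M|\det G|^2$.

Let $G'$ have one row from each $S_j(w)$ with $j\ne k$. Put $V=GX+Z$ and $V'=G'X+Z'$, with independent standard noises. By Fano's inequality,
$$(K-1)nR-o(n)\le I(X;V'\mid m_k)\le I(X;V\mid m_k)+I(X;V'\mid V,m_k).$$
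Each row $V_i$ of $V$ suffices to decode $m_k$. The first term on the right is therefore at most
$$\sum_{i=1}^M\big(I(X;V_i)-I(m_k;V_i)\big)\le Mn\big(\log(1+\Lambda P)-R\big)+o(n).$$
The difference $V'-G'G^{-1}V$ consists of noise alone. So the second term is at most
$$n\log\frac{\det(G^*G+G'^*G')}{|\det G|^2}\le n\log\frac{(2\Lambda)^M}{|\det G|^2}.$$
Letting $n\to\infty$ gives $|\det G|^2\le P^{-(K-1)+o(1)}$, which proves the claim.

Consider the event that all $S_j(W)$ are nonempty and $h_k\in S_k(W)$. Under the joint law of $(W,h_k)$, it has probability at least $1-\varepsilon-o(1)$. Under the product of the marginals, it has probability at most $P^{-(K-1)+o(1)}$. Data processing for relative entropy gives the stated bound. ∎

## 7. Scope

Theorems 1 and 2 concern single-antenna receivers, one channel use per fading state, and feedback of channel states rather than received signals. The constants depend on $M$ and $K$ and have not been optimized. For slow fading, Theorem 6 settles the full-multiplexing end of the tradeoff. The intermediate tradeoff for longer coherence times is not determined here.
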